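\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Ass}[Def]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Eg}[Def]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\up}{\overline{p}}
\newcommand{\lp}{\underline{p}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Sharp density bounds for SDEs with path--dependent drift coefficient and intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
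\maketitle

\begin{abstract}
We determine how large and how small the density of a $d$-dimensional Brownian motion with drift can be, when the drift is measurable, path--dependent and takes values in a given compact convex set $K$.
Sharp bounds were known for boxes and Euclidean balls.
We treat every $K$, with constants that do not depend on the dimension.
The main result is that the largest value of the density at time $t$, multiplied by $(2\pi t)^{d/2}$, lies between $\Wi$ and $\Wi^{9/2}$, where $\Wi=\sum_j (t/2\pi)^{j/2}V_j(K)$ and $V_j(K)$ are the intrinsic volumes of $K$.
For the largest value at a given point we prove an exact variational formula, a Brunn--Minkowski inequality, and an explicit estimate which is sharp up to a universal dilation of $K$.
The smallest value is governed by the Gaussian width of $K$.
The method also gives dimension--free two--sided bounds and log--Lipschitz continuity for drifts of linear growth, and a necessary and sufficient condition for pointwise bounds in infinite dimension.\\
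\textbf{2020 Mathematics Subject Classification}: 60H10; 35K08; 52A39; 93E20; 60G15\\
\textbf{Keywords}: Probability density function; Path--dependent drift; Gaussian two--sided bound; Intrinsic volumes; Wills functional; Maruyama--Girsanov theorem
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional standard Brownian motion, and consider the stochastic differential equation (SDE)
\begin{align}\label{SDE}
	\rd X_t=b(t,X)\rd t+\rd W_t,\quad t\geq0,\quad X_0=0,
\end{align}
whose drift $b:[0,\infty)\times C([0,\infty);\real^d)\to\real^d$ is progressively measurable.
Suppose that all we know about $b$ is that it takes values in a compact convex set $K$.
We ask for the best upper and lower bounds on the probability density function (pdf) $p_t$ of $X_t$.

For bounded Markovian drifts, Gaussian two--sided bounds go back to Aronson \cite{Ar}.
Bounded path--dependent drifts were treated by Makhlouf \cite{Ma} and Kusuoka \cite{Ku}.
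Taguchi and Tanaka \cite{TT} proved such bounds for path--dependent drifts of sub--linear growth and H\"older continuous diffusion matrices, and they also studied the H\"older continuity of the pdf.
The constants in these results depend on the dimension and do not reflect the shape of $K$.

Optimal bounds are known for two shapes.
Qian and Zheng \cite{QZ02} found them for boxes, where the extremal processes have independent bang--bang coordinates, and Taguchi and Tanaka \cite[Section 3.4]{TT} extended the bounds for a cube to path--dependent drifts.
Ba\~nos and Kr\"uhner \cite{BK} showed that radial bang--bang diffusions are extremal for a Euclidean ball.
Explicit local bounds are given by Kr\"uhner and Xu \cite{KX}.
For boxes and balls, symmetry reveals the optimal drift and reduces the problem to one dimension.
No such reduction is available for other sets, such as a simplex, an $\ell_1$-ball or an ellipsoid, and enclosing $K$ in a box or a ball can change the order of magnitude of $\log p_t$ (see Example \ref{Eg_l1}).

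In this paper we solve the problem for every $K$, up to universal constants.
Let $V_0(K)=1,V_1(K),\ldots,V_d(K)$ be the intrinsic volumes of $K$, and set
\begin{align*}
	\Wi_K(t):=\sum_{j=0}^d\Big(\frac{t}{2\pi}\Big)^{j/2}V_j(K).
\end{align*}
Our main result, Theorem \ref{main_1}, states that for all $d$, $K$ and $t>0$,
\begin{align}\label{intro_1}
	\Wi_K(t)\;\leq\;(2\pi t)^{d/2}\sup_{b}\|p_t\|_{\infty}\;\leq\;\Wi_K(t)^{9/2},
\end{align}
where the supremum is over all drifts with values in $K$.
If $K$ is symmetric, the lower bound is already obtained with time--independent gradient drifts.
Thus \eqref{intro_1} also describes the largest heat kernel of an operator $\frac12\Delta+\langle b(x),\nabla\rangle$ with $b(x)\in K$.

The number $\Wi_K(t)$ is the Wills functional of a dilate of $K$.
It has been studied in convex geometry \cite{Ha,Mc}, in the theory of Gaussian processes \cite{Vi}, and in information theory and statistics \cite{Mo,PZ}.
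To our knowledge it has not been related to densities of SDEs before.
Combined with a theorem of Mourtada \cite{Mo}, the estimate \eqref{intro_1} expresses the largest density through covering numbers and local Gaussian widths of $K$.

We also study the extremal values of $p_t(y)$ at a given point $y$.
We find an exact formula for the supremum (Theorem \ref{main_2}), which shows that it is jointly log--concave in $(K,y)$.
We evaluate this supremum explicitly, up to dilating $K$ by a factor between $1/3$ and $2$ (Theorem \ref{main_3}).
For symmetric $K$ we determine the logarithm of the infimum, relative to the Gaussian pdf, up to a factor $5$ (Theorem \ref{main_4}).
With the notation below, the last theorem contains the bound
\begin{align}\label{intro_2}
	-h_K(-y)-\frac{\pi}{2}\sqrt{t}\,w(K)-\frac{t}{2}r(K)^2
	\leq\log\frac{p_t(y)}{g_t(y)}
	\leq h_K(y)+\frac{\pi}{2}\sqrt{t}\,w(K),
\end{align}
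in which the constant $\pi/2$ is optimal on both sides.

The upper bound in \eqref{intro_1} comes from an explicit supersolution of the Bellman equation.
We solve the control problem without noise, and smooth its value function by a Gaussian whose variance equals the remaining time.
For this choice the second order terms cancel, and the gap in Jensen's inequality produces the correct power of $t$.
The exact formula combines the entropy method of Bou\'e and Dupuis \cite{BD}, Borell \cite{Bo} and Lehec \cite{Le13} with convex duality in the spirit of Bismut \cite{Bi}.
We also use the representation of a pdf by pinned processes \cite{QZ04,Ku,TT}.
Goldys and Maslowski \cite{GM} used such a representation to obtain lower bounds in infinite dimension.

The noise is additive throughout.
Another initial point, or a constant invertible diffusion matrix, is reduced to \eqref{SDE} by an affine change of variables.
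We do not treat variable diffusion matrices.

Section \ref{Sec_sde} defines the class of processes and collects the changes of measure that we need.
Section \ref{Sec_pdf} contains the sharp bounds.
We prove \eqref{intro_1} in subsection \ref{Sub_wills} and the exact formula in subsection \ref{Sub_rep}.
The pointwise estimate of the supremum is in subsection \ref{Sub_point}, and the infimum and \eqref{intro_2} are in subsection \ref{Sub_GB}.
Section \ref{Sec_unb} deals with drifts of linear growth and with infinite dimension.
The Appendix contains an elementary integral inequality.

\subsection*{Notations}

We write $G$ for a standard Gaussian vector in $\real^d$, and $g_t$ for the pdf of $\sqrt{t}G$.
A convex body is a non--empty compact convex set, possibly with empty interior.
For a convex body $K$, let $\Pi_K$ be the nearest point projection onto $K$, and put
\begin{gather*}
	h_K(x):=\max_{k\in K}\langle k,x\rangle,\qquad
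	r(K):=\max_{k\in K}|k|,\qquad
	w(K):=\e[h_K(G)],\\
	F_K(x):=\max_{k\in K}\Big\{\langle k,x\rangle-\frac{|k|^2}{2}\Big\}=\frac{|x|^2-\dist(x,K)^2}{2}.
\end{gather*}
The function $F_K$ is convex and $\nabla F_K=\Pi_K$ is $1$-Lipschitz.
Moreover,
\begin{align}\label{normal}
	h_K(x-\Pi_K(x))=\langle x-\Pi_K(x),\Pi_K(x)\rangle.
\end{align}
The intrinsic volumes are defined by Steiner's formula: the $\rho$-neighborhood of $K$ has volume $\sum_j\omega_{d-j}V_j(K)\rho^{d-j}$, where $\omega_j$ is the volume of the unit ball of $\real^j$.
One has $V_1(K)=\sqrt{2\pi}\,w(K)$, and Hadwiger's formula \cite{Ha} (see also \cite{Vi}) reads
\begin{align}\label{Hadwiger}
	\Wi_K(t)=(2\pi)^{-d/2}\int_{\real^d}\exp\Big(-\frac12\dist(y,\sqrt{t}K)^2\Big)\rd y.
\end{align}
All filtrations satisfy the usual conditions.

\section{SDEs with path--dependent drift in a convex set}\label{Sec_sde}

We fix a terminal time $t>0$.
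It is convenient to let the drift depend on additional randomness.

\begin{Def}
Let $K\subset\real^d$ be a convex body.
A $K$-process is a process
\begin{align}\label{Ito}
	X_s=\int_0^sb_\tau\rd\tau+W_s,\quad s\in[0,t],
\end{align}
on some filtered probability space, where $W$ is an $(\mathcal F_s)$-Brownian motion and $b$ is progressively measurable with values in $K$.
\end{Def}

This gives the same laws as \eqref{SDE}.
Indeed, by the innovation theorem (see \cite[Section 7.4]{LS}), a $K$-process solves \eqref{SDE} with the drift $\e[b_s\,|\,X_\tau,\tau\leq s]$, which lies in $K$.
We will use the following known fact (see \cite[Sections 3.2 and 3.9]{TT}, with $\sigma$ the identity matrix).

\begin{Lem}\label{known}
For fixed $d$, $t$ and $K$, the terminal values $X_t$ of all $K$-processes have pdfs $p_t$ which are uniformly bounded and equicontinuous.
\end{Lem}

We always take the continuous version, and define
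\begin{align*}
	\up^K_t(y):=\sup p_t(y),\qquad \lp^K_t(y):=\inf p_t(y),
\end{align*}
where $X$ runs over all $K$-processes.
Clearly $\up^K_t$ increases with $K$, and $\up^{K+k}_t(y)=\up_t^K(y-tk)$.
By Lemma \ref{known},
\begin{align}\label{moll}
	\lim_{\ve\to0}\e[g_\ve(y-X_t)]=p_t(y)\quad\text{uniformly over all $K$-processes.}
\end{align}

Given a Brownian motion $B$ and $\ve\geq0$, we set
\begin{align*}
	M^\ve_s:=-\int_0^s\frac{\rd B_\tau}{t+\ve-\tau},\qquad M_s:=M_s^0\quad(s<t).
\end{align*}
Then $M_s$ has the law of $\sqrt{s/(t(t-s))}\,G$.
Since $\e[|M^\ve_s-M_s|^2]\leq d/(t-s)$, dominated convergence gives
\begin{align}\label{Mconv}
	\lim_{\ve\to0}\e\int_0^t|M_s^\ve-M_s|\rd s=0.
\end{align}

We recall the representation by pinned processes, in a regularized form.
Let $X$ be given by \eqref{Ito} with bounded $b$, and let $\ve>0$ and $y\in\real^d$.
Put
\begin{align*}
	Z_s:=\exp\Big(\int_0^s\langle b_\tau,\rd X_\tau\rangle-\frac12\int_0^s|b_\tau|^2\rd\tau\Big),\quad
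	\Lambda_s:=\frac{g_{t+\ve-s}(y-X_s)}{g_{t+\ve}(y)},\quad
	m_s:=\frac{y-X_s}{t+\ve-s}.
\end{align*}
Under $\widetilde\p:=Z_t^{-1}\p$, the process $X$ is a Brownian motion, and $\Lambda$ is a martingale with $\rd\Lambda_s=\Lambda_s\langle m_s,\rd X_s\rangle$.
Under $\p^y:=\Lambda_t\widetilde\p$, the process $B:=X-\int_0^\cdot m_s\rd s$ is a Brownian motion, $m_s=y/(t+\ve)+M_s^\ve$, and $X$ is a Brownian bridge from $0$ to $y$ of length $t+\ve$.
Moreover,
\begin{align}\label{bridge}
	\rho_\ve(y):=\frac{\e[g_\ve(y-X_t)]}{g_{t+\ve}(y)}=\e^y[Z_t]
	=\e^y\exp\Big(\int_0^t\langle b_s,\rd B_s\rangle+\int_0^t\Big\{\langle b_s,m_s\rangle-\frac{|b_s|^2}{2}\Big\}\rd s\Big).
\end{align}
Jensen's inequality therefore yields
\begin{align}\label{Jensen}
	\log\rho_\ve(y)\geq\e^y\int_0^t\Big\{\langle b_s,m_s\rangle-\frac{|b_s|^2}{2}\Big\}\rd s.
\end{align}

Upper bounds will come from the next two lemmas.
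The first is a standard form of the entropy inequality (compare \cite{BD,Le13}).

\begin{Lem}\label{entropy}
Let $W$ be an $(\mathcal F_s)$-Brownian motion, and let $f$ be a real $\mathcal F_t$-measurable random variable which is bounded above.
Put $\q:=e^f\p/\e[e^f]$.
Then there is a progressively measurable $u$ with $\e_\q\int_0^t|u_s|^2\rd s<\infty$ such that $B:=W-\int_0^\cdot u_s\rd s$ is an $(\mathcal F_s)$-Brownian motion under $\q$, and
\begin{align*}
	\log\e[e^f]\leq\e_\q\Big[f-\frac12\int_0^t|u_s|^2\rd s\Big].
\end{align*}
\end{Lem}

\begin{proof}
The density process of $\q$ is a bounded positive martingale.
By the Kunita--Watanabe inequality its bracket with $W$ is absolutely continuous, so the Maruyama--Girsanov theorem provides $u$ for which $B$ is a Brownian motion.
Also $f\in L^1(\q)$, because $|f|e^f$ is bounded.
For $v:=u\1_{\{|u|\leq n\}}$, the random variable
\begin{align*}
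	\mathcal E:=\exp\Big(\int_0^t\langle v_s,\rd W_s\rangle-\frac12\int_0^t|v_s|^2\rd s\Big)
	=\exp\Big(\int_0^t\langle v_s,\rd B_s\rangle+\frac12\int_0^t|v_s|^2\rd s\Big)
\end{align*}
has $\p$-expectation $1$.
Hence $1/\e[e^f]=\e_\q[\mathcal Ee^{-f}]\geq\exp\e_\q[\frac12\int_0^t|v_s|^2\rd s-f]$.
Let $n\to\infty$.
\end{proof}

For square integrable martingales on $[0,t]$ we use the inner product
\begin{align*}
	(N,N')_\ve:=\e\Big[\int_0^t\langle N_s,N'_s\rangle\rd s+\ve\langle N_t,N'_t\rangle\Big].
\end{align*}

\begin{Lem}\label{square}
Let $\ve>0$, let $B$ be a Brownian motion on a filtered probability space, and let $b,u$ be progressively measurable and square integrable.
Let $R$ be a square integrable martingale with deterministic $R_0$.
Put $N:=M^\ve+R$ and $\zeta:=B_t+\int_0^t(b_s+u_s)\rd s$.
Then
\begin{align*}
	\e\Big[\log g_\ve(y-\zeta)-\frac12\int_0^t|u_s|^2\rd s\Big]
	&=\log g_{t+\ve}(0)-\langle R_0,y\rangle+\frac12(R,R)_\ve+\e\int_0^t\langle N_s,b_s\rangle\rd s\\
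	&\quad-\frac12\e\int_0^t|u_s-N_s|^2\rd s-\frac1{2\ve}\e[|y-\zeta-\ve N_t|^2].
\end{align*}
\end{Lem}

\begin{proof}
Move the last two terms to the left and expand the squares.
Since $N$ is a martingale with $N_0=R_0$, the left hand side becomes
\begin{align*}
	\log g_\ve(0)-\langle R_0,y\rangle+\e\int_0^t\langle N_s,b_s\rangle\rd s+\e[\langle N_t,B_t\rangle]+\frac12(N,N)_\ve.
\end{align*}
The stochastic Fubini theorem gives $B_t=-\int_0^tM^\ve_s\rd s-\ve M^\ve_t$.
Thus $\e[\langle N_t,B_t\rangle]=-(N,M^\ve)_\ve$, and the last two terms above add up to $\frac12(R,R)_\ve-\frac12(M^\ve,M^\ve)_\ve$.
Finally, $(M^\ve,M^\ve)_\ve=-\e[\langle M^\ve_t,B_t\rangle]=d\log((t+\ve)/\ve)$.
\end{proof}

\section{Sharp bounds for the pdf}\label{Sec_pdf}

In this section $K\subset\real^d$ is an arbitrary convex body.

\subsection{The largest pdf and intrinsic volumes}\label{Sub_wills}

\begin{Thm}\label{main_1}
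For every $d\geq1$, every convex body $K\subset\real^d$ and every $t>0$,
\begin{align*}
	\Wi_K(t)\leq(2\pi t)^{d/2}\sup_{y\in\real^d}\up_t^K(y)\leq\Wi_K(t)^{9/2}.
\end{align*}
If $K=-K$, the lower bound remains true when the drift is restricted to the form $-\nabla V(X_s)$, with $\nabla V:\real^d\to K$ Lipschitz continuous.
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(i)]
Let $\mathcal N(K,\rho)$ be the least number of Euclidean balls $\mathbb B(z,\rho)$ needed to cover $K$.
Mourtada \cite{Mo} proved that $\log\sum_j\lambda^jV_j(K)$ is comparable, up to universal factors, to $\inf_{\rho>0}\{\lambda\sup_{z\in K}w(K\cap\mathbb B(z,\rho))+\log\mathcal N(K,\rho)\}$.
Hence, with universal constants,
\begin{align*}
	\log\Big((2\pi t)^{d/2}\sup_y\up^K_t(y)\Big)\asymp
	\inf_{\rho>0}\Big\{\sqrt t\sup_{z\in K}w(K\cap\mathbb B(z,\rho))+\log\mathcal N(K,\rho)\Big\}.
\end{align*}
\item[(ii)]
The exponent $1$ in the lower bound is optimal.
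Indeed, if $K$ has an interior point, then $\Wi_K(t)$ is of order $t^{d/2}$ as $t\to\infty$, while $\up_t^K$ stays bounded by Proposition \ref{upper} below.
Letting $t\to0$ in Theorem \ref{main_4} (i) shows that the exponent in the upper bound cannot be smaller than $\pi/2$.
We do not know its optimal value.
\end{itemize}
\end{Rem}

The proof goes through the functions
\begin{align*}
	D_K(\tau)&:=\frac d2-\frac12\min_{z\in\real^d}\e[\dist(z+G,\sqrt\tau K)^2]=\max_{z\in\real^d}\e[F_{\sqrt\tau K-z}(G)],\\
	\Psi_K(t)&:=\int_0^tD_K(\tau)\frac{\rd\tau}{\tau}.
\end{align*}
One may think of $2D_K(\tau)$ as the number of directions in which the drift can overcome the noise during a time $\tau$.
Related quantities appear in the theory of least squares under a convex constraint \cite{Ch,PZ}.
The function $D_K$ is continuous and does not change when $K$ is translated.
It is non--decreasing, as one sees by taking $0\in K$.
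The two expressions above give $0\leq D_K(\tau)\leq\min\{d/2,\sqrt\tau\,w(K)\}$.
In particular $\Psi_K$ is finite, and
\begin{align}\label{Psi}
	\Psi_{\lambda K}(t)=\Psi_K(\lambda^2t),\qquad \Psi_K(t)+D_K(t)\leq\Psi_K(et).
\end{align}

The following proposition is the key estimate.

\begin{Prop}\label{upper}
For all $y\in\real^d$,
\begin{align*}
	\up^K_t(y)\leq(2\pi t)^{-d/2}\exp\Big(\Psi_K(t)+D_K(t)-\frac{\dist(y,tK)^2}{2t}\Big).
\end{align*}
\end{Prop}

\begin{proof}
For $\tau>0$ and $v\in\real^d$, define
\begin{align*}
	\psi^0(\tau,v):=\frac{\dist(v,\tau K)^2}{2\tau}=\frac\tau2\dist\Big(\frac v\tau,K\Big)^2,\qquad
	\psi(\tau,v):=\e[\psi^0(\tau,v+\sqrt\tau G)].
\end{align*}
The function $\psi^0$ is $C^1$, with $\nabla\psi^0=v/\tau-\Pi_K(v/\tau)$.
By \eqref{normal}, $\partial_\tau\psi^0=-h_K(\nabla\psi^0)-\frac12|\nabla\psi^0|^2$.
Therefore $\psi$ is $C^{1,2}$, and with $\xi:=\nabla\psi^0(\tau,v+\sqrt\tau G)$,
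\begin{align*}
	\nabla\psi=\e[\xi],\qquad
	\partial_\tau\psi-\frac12\Delta\psi=-\e\Big[h_K(\xi)+\frac12|\xi|^2\Big].
\end{align*}
The random point $\kappa:=\sqrt\tau\,\Pi_K((v+\sqrt\tau G)/\tau)$ lies in $\sqrt\tau K$, and $\sqrt\tau(\xi-\e[\xi])=\e[\kappa]+G-\kappa$.
Hence
\begin{align*}
	\tau\,\e[|\xi-\e[\xi]|^2]\geq\e[\dist(\e[\kappa]+G,\sqrt\tau K)^2]\geq d-2D_K(\tau).
\end{align*}
Since $\langle k,\xi\rangle\leq h_K(\xi)$ for $k\in K$, we obtain for all $k\in K$,
\begin{align}\label{super}
	\partial_\tau\psi-\frac12\Delta\psi+\langle k,\nabla\psi\rangle+\frac12|\nabla\psi|^2
	\leq-\frac12\e[|\xi-\e[\xi]|^2]\leq\frac{D_K(\tau)-d/2}{\tau}.
\end{align}
The right hand side is the derivative of $a(\tau):=\Psi_K(\tau)-\frac d2\log(2\pi\tau)+\frac d2$.

Put $U(\tau,v):=\exp(a(\tau)-\psi(\tau,v))$, and let $X$ be a $K$-process.
By It\^o's formula, the drift of $U(t+\ve-s,y-X_s)$ equals
\begin{align*}
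	U\Big\{-a'+\partial_\tau\psi-\frac12\Delta\psi+\langle b_s,\nabla\psi\rangle+\frac12|\nabla\psi|^2\Big\},
\end{align*}
which is non--positive by \eqref{super}.
As $U\geq0$, this process is a supermartingale.
Fix $k_0\in K$.
We have $\psi(\ve,v)\leq|v-\ve k_0|^2/(2\ve)+d/2$, so $U(\ve,v)\geq g_\ve(v-\ve k_0)$.
Consequently $\e[g_\ve(y-\ve k_0-X_t)]\leq U(t+\ve,y)$.
Letting $\ve\to0$ gives $p_t(y)\leq U(t,y)$.

It remains to bound $\psi(t,y)$ from below.
Let $y_0:=\Pi_{tK}(y)$.
For $k\in tK$ we have $\langle y-y_0,y_0-k\rangle\geq0$, and thus for every $x\in\real^d$,
\begin{align*}
	|y+x-k|^2\geq|y-y_0|^2+|y_0+x-k|^2+2\langle y-y_0,x\rangle.
\end{align*}
Minimize over $k$, put $x=\sqrt tG$ and take expectations.
This gives $\psi(t,y)\geq\dist(y,tK)^2/(2t)+d/2-D_K(t)$, and the statement follows.
\end{proof}

Next we compare $D_K$ with the logarithmic derivative of $\Wi_K$.
We use Gaussian interpolation, with the Hessian of a convex potential serving as a Stein kernel, as in \cite{Fa}.

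\begin{Lem}\label{stein}
For all $t>0$, we have $\Psi_K(t)\leq3\log\Wi_K(t)$ and $D_K(t)\leq\frac32\log\Wi_K(t)$.
\end{Lem}

\begin{proof}
Put $f(\lambda):=\log\Wi_K(\lambda^2)$.
Fix $\lambda>0$ and let $L:=\lambda K$.
Let $Y$ be independent of $G$, with pdf proportional to $\exp(-\frac12\dist(\cdot,L)^2)$, and set $\xi:=Y-\Pi_L(Y)$.
Integration by parts gives
\begin{align}\label{ibp}
	\e[\langle\xi,\varphi(Y)\rangle]=\e[\operatorname{div}\varphi(Y)]
\end{align}
for every Lipschitz vector field $\varphi$.
In particular $\e[\xi]=0$.
Let $P$ be the Jacobian matrix of $\Pi_L$ at $Y$.
It exists almost surely, is symmetric, and satisfies $0\leq P\leq I$.
We have $\partial_\lambda\frac12\dist(y,\lambda K)^2=-h_K(y-\Pi_{\lambda K}(y))$.
Hence \eqref{Hadwiger}, \eqref{normal} and \eqref{ibp} yield
\begin{align}\label{fprime}
	\lambda f'(\lambda)=\e[h_L(\xi)]=\e[\langle\xi,\Pi_L(Y)\rangle]=\e[\tr P].
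\end{align}

Fix $z\in\real^d$, and put $F:=F_{L-z}$ and $\xi_\theta:=\sqrt\theta G+\sqrt{1-\theta}\,\xi$.
For $\theta\in(0,1)$, averaging over $G$ makes $F$ smooth.
So we may integrate by parts in $G$, and in $Y$ by \eqref{ibp}, to get
\begin{align*}
	\frac{\rd}{\rd\theta}\e[F(\xi_\theta)]
	=\frac12\e[\tr\nabla^2F(\xi_\theta)]-\frac12\e[\tr(\nabla^2F(\xi_\theta)(I-P))]
	\leq\frac12\e[\tr P].
\end{align*}
Here we used $0\leq\nabla^2F\leq I$.
At $\theta=0$ we have $\e[F(\xi)]\leq\e[h_{L-z}(\xi)]=\e[h_L(\xi)]$.
By \eqref{fprime}, $\e[F(G)]\leq\frac32\lambda f'(\lambda)$.
Since $z$ is arbitrary,
\begin{align*}
	D_K(\lambda^2)\leq\frac32\lambda f'(\lambda).
\end{align*}
Integrating against $2\rd\lambda/\lambda$ over $(0,\sqrt t)$ and using $f(0)=0$, we obtain the first inequality.
The function $\dist(y,\lambda K)^2$ is jointly convex in $(\lambda,y)\in[0,\infty)\times\real^d$, so $f$ is concave by \eqref{Hadwiger} and Pr\'ekopa's theorem.
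Thus $\lambda f'(\lambda)\leq f(\lambda)$, which gives the second inequality.
\end{proof}

For the lower bound we use a reversible diffusion.

\begin{Lem}\label{rever}
If $0\in K$, then $\up^K_t(0)\geq g_t(0)/\e[\exp(-h_K(\sqrt tG))]$.
This remains true when the drift is restricted to time--independent Lipschitz gradient fields.
\end{Lem}

\begin{proof}
For $\eta>0$ let $V(x):=\eta F_K(-x/\eta)$.
Then $V\geq V(0)=0$, and $V(x)\to h_K(-x)$ as $\eta\to0$.
The drift $b(x):=-\nabla V(x)=\Pi_K(-x/\eta)$ is Lipschitz continuous and $K$-valued.
It satisfies $\langle x,b(x)\rangle\leq0$ because $0\in K$.
The corresponding diffusion has a continuous transition density with $e^{-2V(x)}p_s(x,y)=e^{-2V(y)}p_s(y,x)$.
By It\^o's formula, $g_{t-s}(X_s)$ is a submartingale on $[0,t/2]$, so
$\int p_{t/2}(0,y)g_{t/2}(y)\rd y\geq g_t(0)$.
The Chapman--Kolmogorov equation, Schwarz's inequality and the identity $g_{t/2}^2=g_t(0)g_{t/4}$ now give
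\begin{align*}
	p_t(0,0)=\int_{\real^d}p_{t/2}(0,y)^2e^{2V(y)}\rd y
	\geq\frac{g_t(0)^2}{\int g_{t/2}(y)^2e^{-2V(y)}\rd y}
	=\frac{g_t(0)}{\e[e^{-2V(\sqrt tG/2)}]}.
\end{align*}
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_1}]
The upper bound follows from Proposition \ref{upper} and Lemma \ref{stein}.

For the lower bound we use the functional Santal\'o inequality \cite{AKM,Le09}: if $\phi$ is convex with Legendre transform $\phi^*$, and $e^{-\phi}$ is integrable with barycenter $0$, then $\int e^{-\phi}\int e^{-\phi^*}\leq(2\pi)^d$.
Let $L:=\sqrt tK$ and $\phi:=\frac12\dist(\cdot,L)^2$, so that $\phi^*=h_L+\frac12|\cdot|^2$.
The two quantities to be compared are invariant under translations of $K$.
We may therefore assume that $e^{-\phi}$ has barycenter $0$.
No translation is needed when $K=-K$.
With $Y$ as in the proof of Lemma \ref{stein}, we have $0=\e[Y]=\e[\Pi_L(Y)]\in L$, so $0\in K$.
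By \eqref{Hadwiger}, the Santal\'o inequality reads
\begin{align*}
	\Wi_K(t)\,\e[\exp(-h_K(\sqrt tG))]\leq1,
\end{align*}
and Lemma \ref{rever} completes the proof.
\end{proof}

\begin{Rem}
For symmetric $K$, the proof also gives the dimension--free reverse Santal\'o inequality $\e[\exp(-h_K(\sqrt tG))]\geq\Wi_K(t)^{-9/2}$.
See \cite{Mo26} for relations between the Wills functional and Gaussian small ball probabilities.
\end{Rem}

\subsection{Exact representation of the largest pdf}\label{Sub_rep}

Let $\mathcal M$ be the set of $\real^d$-valued square integrable martingales $(R_s)_{s\in[0,t]}$ in the filtration generated by a Brownian motion $B$.

\begin{Thm}\label{main_2}
For every $y\in\real^d$,
\begin{align*}
	\log\big((2\pi t)^{d/2}\up_t^K(y)\big)=\inf_{R\in\mathcal M}J(R;K,y),
\end{align*}
where
\begin{align*}
	J(R;K,y):=\e\int_0^t\Big\{h_K(M_s+R_s)+\frac{|R_s|^2}{2}\Big\}\rd s-\langle R_0,y\rangle.
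\end{align*}
\end{Thm}

\begin{proof}
For $\ve>0$ put $J_\ve(R):=\e\int_0^th_K(M^\ve_s+R_s)\rd s+\frac12(R,R)_\ve-\langle R_0,y\rangle$.
We first prove that
\begin{align}\label{dual}
	\sup_X\log\e[g_\ve(y-X_t)]=\log g_{t+\ve}(0)+\inf_{R\in\mathcal M}J_\ve(R),
\end{align}
where $X$ runs over all $K$-processes.

(Upper bound).
Apply Lemma \ref{entropy} with $f=\log g_\ve(y-X_t)$.
Then $X_t=B_t+\int_0^t(b_s+u_s)\rd s$, where $B$ is a Brownian motion under $\q$.
Any $R\in\mathcal M$ can be realized as a functional of this $B$.
Being a constant plus a stochastic integral, it is then a $\q$-martingale in the whole filtration.
Lemma \ref{square} and $\langle N_s,b_s\rangle\leq h_K(N_s)$ give the inequality ``$\leq$'' in \eqref{dual}.

(Lower bound).
In the filtration of $B$, consider
\begin{align*}
	\mathcal I(b,u):=\e\Big[\log g_\ve(y-\zeta)-\frac12\int_0^t|u_s|^2\rd s\Big],\qquad
	\zeta:=B_t+\int_0^t(b_s+u_s)\rd s,
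\end{align*}
for progressively measurable $b$ with values in $K$ and square integrable $u$.
This is a continuous concave function on a closed convex subset of a Hilbert space, and its superlevel sets are bounded.
So it has a maximizer $(b,u)$.
Put $N_s:=\ve^{-1}\e[y-\zeta\,|\,\mathcal F_s]$.
The derivative of $\mathcal I$ at $(b,u)$ in the direction $(b',u')$ is
$\e\int_0^t\{\langle N_s,b'_s\rangle+\langle N_s-u_s,u'_s\rangle\}\rd s$.
Maximality forces $u=N$ and $\langle N,b\rangle=h_K(N)$ almost everywhere.
By Lemma \ref{square} with $R:=N-M^\ve$,
\begin{align*}
	\mathcal I(b,u)=\log g_{t+\ve}(0)+J_\ve(R).
\end{align*}
Now let $u^n:=u\1_{\{|u|\leq n\}}$ and $\p^n:=\exp(-\int_0^t\langle u^n_s,\rd B_s\rangle-\frac12\int_0^t|u^n_s|^2\rd s)\p$.
Under $\p^n$, the process $X:=B+\int_0^\cdot(b_s+u^n_s)\rd s$ is a $K$-process.
Jensen's inequality gives $\log\e_{\p^n}[g_\ve(y-X_t)]\geq\mathcal I(b,u^n)$.
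Letting $n\to\infty$ proves \eqref{dual}.

Finally, by \eqref{Mconv}, $J_\ve(R)=J(R;K,y)+\frac\ve2\e[|R_t|^2]+o(1)$ as $\ve\to0$, uniformly in $R$.
Hence $\inf J_\ve\to\inf J$.
By \eqref{moll}, the left hand side of \eqref{dual} tends to $\log\up^K_t(y)$.
\end{proof}

The formula implies inequalities of Brunn--Minkowski and Urysohn type.

\begin{Cor}\label{BM}
\begin{itemize}
\item[(i)]
For convex bodies $K,L$, points $y,z\in\real^d$ and $\lambda\in[0,1]$,
\begin{align*}
	\up_t^{(1-\lambda)K+\lambda L}((1-\lambda)y+\lambda z)\geq\up_t^K(y)^{1-\lambda}\,\up_t^L(z)^\lambda.
\end{align*}
\item[(ii)]
If $K^*$ is the centered Euclidean ball with $w(K^*)=w(K)$, then $\up^K_t(y)\leq\up_t^{K^*}(0)$ for all $y$.
\end{itemize}
\end{Cor}

\begin{proof}
For fixed $R$, the quantity $J(R;K,y)$ is an affine function of $(h_K,y)$.
An infimum of affine functions is concave, which gives (i).
For an orthogonal matrix $O$, we have $\up^K_t(y)=\up_t^{OK}(Oy)\leq(2\pi t)^{-d/2}e^{J(R;OK,Oy)}$.
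The Haar average of $J(R;OK,Oy)$ is $J(R;K^*,0)$, which gives (ii).
\end{proof}

\subsection{Sharp pointwise upper bound}\label{Sub_point}

We now show that Proposition \ref{upper} is sharp at every point, up to a universal dilation of $K$.
In contrast to Theorem \ref{main_1}, no power is lost.
Define
\begin{align*}
	\Gamma^K_t(y):=(2\pi t)^{-d/2}\exp\Big(\Psi_K(t)-\frac{\dist(y,tK)^2}{2t}\Big).
\end{align*}

\begin{Thm}\label{main_3}
\begin{itemize}
\item[(i)]
We have
\begin{align*}
	\Psi_K(t/e)\leq\log\Big((2\pi t)^{d/2}\sup_y\up_t^K(y)\Big)\leq\Psi_K(et).
\end{align*}
\item[(ii)]
There is a point $c=c(K,t)\in K$, equal to $0$ if $K=-K$, such that the dilates $K_\lambda:=c+\lambda(K-c)$ satisfy
\begin{align*}
	\Gamma_t^{K_{1/3}}(y)\leq\up^K_t(y)\leq\Gamma_t^{K_2}(y),\qquad y\in\real^d.
\end{align*}
\end{itemize}
\end{Thm}

The lower bounds rest on the following lemma.

\begin{Lem}\label{lower}
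There is $\overline z\in K$, equal to $0$ if $K=-K$, such that
$\up_t^K(y)\geq e^{\Psi_K(t/e)}g_t(y-t\overline z)$ for all $y\in\real^d$.
\end{Lem}

\begin{proof}
For $s\in(0,t)$ put $\tau(s):=t(t-s)/s$, so that $M_s$ has the law of $G/\sqrt{\tau(s)}$.
The function $z\mapsto\e[\dist(z+M_s,K)^2]$ is a Gaussian convolution of a coercive convex function, hence coercive and strictly convex.
Its minimizer $z_s$ is therefore unique and continuous in $s$, and $z_s=0$ if $K=-K$.
The first order condition is $z_s=\e[\Pi_K(z_s+M_s)]$.
Thus $z_s\in K$, and $\kappa_s:=\Pi_K(z_s+M_s)-z_s$ is centered.
By the definition of $D_K$,
\begin{align*}
	\e\Big[\langle M_s,\kappa_s\rangle-\frac{|\kappa_s|^2}{2}\Big]
	=\frac12\e\big[|M_s|^2-\dist(z_s+M_s,K)^2\big]=\frac{D_K(\tau(s))}{\tau(s)}.
\end{align*}

Let $R\in\mathcal M$.
We use $h_K(\cdot)\geq\langle\cdot,z_s+\kappa_s\rangle$ and $\e[R_s]=R_0$ to obtain
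\begin{align*}
	\e\Big[h_K(M_s+R_s)+\frac{|R_s|^2}{2}\Big]
	&\geq\langle R_0,z_s\rangle+\frac{|R_0|^2}{2}
	+\e\Big[\langle M_s+R_s-R_0,\kappa_s\rangle+\frac{|R_s-R_0|^2}{2}\Big]\\
	&\geq\langle R_0,z_s\rangle+\frac{|R_0|^2}{2}+\frac{D_K(\tau(s))}{\tau(s)}.
\end{align*}
Put $\overline z:=t^{-1}\int_0^tz_s\rd s\in K$.
Integrate in $s$, substitute $s=t^2/(t+\tau)$ and minimize over $R_0$.
This gives
\begin{align*}
	J(R;K,y)\geq-\frac{|y-t\overline z|^2}{2t}+\int_0^\infty\frac{t^2D_K(\tau)}{\tau(t+\tau)^2}\rd\tau.
\end{align*}
By Lemma \ref{app}, the integral is at least $\Psi_K(t/e)$.
We conclude by Theorem \ref{main_2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_3}]
Part (i) follows from Lemma \ref{lower}, Proposition \ref{upper} and \eqref{Psi}.
For any $c\in K$ we have $K\subset K_2$ and $\Psi_{K_2}(t)=\Psi_K(4t)\geq\Psi_K(et)$, so Proposition \ref{upper} gives the upper bound in (ii).

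For the lower bound, apply Lemma \ref{lower} to $\frac23K$, and write the resulting point as $\frac23c$ with $c\in K$.
For every $k\in K$, convexity gives $\frac13k+\frac23K\subset K$.
Hence
\begin{align*}
	\up^K_t(y)\geq\up_t^{\frac23K}\Big(y-\frac{tk}{3}\Big)\geq e^{\Psi_K(4t/(9e))}g_t\Big(y-t\,\frac{k+2c}{3}\Big).
\end{align*}
As $k$ runs over $K$, the point $(k+2c)/3$ runs over $K_{1/3}$.
Since $\Psi_K(4t/(9e))\geq\Psi_K(t/9)=\Psi_{K_{1/3}}(t)$, the claim follows.
\end{proof}

\subsection{Gaussian two--sided bound and the smallest pdf}\label{Sub_GB}

Write $r:=r(K)$, and define
\begin{align*}
	I_K(y):=\e\int_0^th_K\Big(\frac yt+M_s\Big)\rd s.
\end{align*}
Since $\int_0^t\sqrt{s/(t(t-s))}\,\rd s=\frac\pi2\sqrt t$, Jensen's inequality and the subadditivity of $h_K$ give
\begin{align}\label{IK}
	I_K(0)=\frac\pi2\sqrt t\,w(K),\qquad h_K(y)\leq I_K(y)\leq h_K(y)+I_K(0).
\end{align}
If $K=-K$, then $I_K$ is even and convex, so $I_K(y)\geq I_K(0)$.
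In that case $I_K(y)$ equals $h_K(y)+\frac\pi2\sqrt t\,w(K)$ up to a factor $2$.

\begin{Thm}\label{main_4}
For every $y\in\real^d$ the following hold.
\begin{itemize}
\item[(i)] $I_K(y)-\frac12r^2t\leq\log\big(\up^K_t(y)/g_t(y)\big)\leq I_K(y)$.
\item[(ii)] $I_{-K}(y)-\frac32r^2t\leq\log\big(g_t(y)/\lp^K_t(y)\big)\leq I_{-K}(y)+\frac12r^2t$.
\item[(iii)] If $K=-K$ and $\Xi(y):=I_K(y)+\frac12r^2t$, then
\begin{align*}
	e^{-\Xi(y)}g_t(y)\leq\lp_t^K(y)\leq e^{-\Xi(y)/5}g_t(y).
\end{align*}
\end{itemize}
\end{Thm}

Together with \eqref{IK}, this proves \eqref{intro_2}.
Taking $y=0$ and $t\to0$ shows that $\pi/2$ cannot be improved there.
The upper bound is a counterpart of McMullen's inequality $\Wi_K(t)\leq\exp(\sqrt t\,w(K))$ \cite{Mc}.

\begin{proof}
(i).
Writing $R=y/t+R'$ in Theorem \ref{main_2}, we get
\begin{align*}
	\log\frac{\up_t^K(y)}{g_t(y)}=\inf_{R'\in\mathcal M}\e\int_0^t\Big\{h_K\Big(\frac yt+M_s+R'_s\Big)+\frac{|R'_s|^2}{2}\Big\}\rd s.
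\end{align*}
The choice $R'=0$ gives the upper bound.
The inequality $h_K(x+x')+\frac12|x'|^2\geq h_K(x)-\frac12r^2$ gives the lower bound.

(ii).
Put $S:=\int_0^th_{-K}(m_s)\rd s$.
By \eqref{Mconv}, $\e^y[S]\to I_{-K}(y)$ as $\ve\to0$.
For every $K$-process, \eqref{Jensen} gives $\log\rho_\ve(y)\geq-\e^y[S]-\frac12r^2t$.
This proves the second inequality.

For the first one, let $b(x)$ be a Borel choice of a minimizer of $\langle k,y-x\rangle$ over $k\in K$, and let $X$ be a weak solution with drift $b(X_s)$.
Then $\int_0^t\langle b(X_s),m_s\rangle\rd s=-S$.
By \eqref{bridge} and Schwarz's inequality, $\rho_\ve(y)\leq e^{r^2t/2}\,\e^y[e^{-2S}]^{1/2}$.
If $B$ is shifted by $\int_0^\cdot v_s\rd s$, then $S$ changes by at most
\begin{align*}
	r\int_0^t\int_0^s\frac{|v_\tau|}{t+\ve-\tau}\rd\tau\rd s\leq r\sqrt t\,\Big(\int_0^t|v_s|^2\rd s\Big)^{1/2}.
\end{align*}
The Gaussian concentration inequality (see \cite[Section 4.5]{Bog}) therefore gives $\e^y[e^{-2S}]\leq\exp(-2\e^y[S]+2r^2t)$.
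Hence $\log\rho_\ve(y)\leq-\e^y[S]+\frac32r^2t$, and we let $\ve\to0$.

(iii).
Put $\ell:=\log(g_t(y)/\lp_t^K(y))$.
A constant drift $k\in K$ with $|k|=r$ and $\langle k,y\rangle\leq0$ shows that $\ell\geq\frac12r^2t$.
Combining this with (ii), we get
\begin{align*}
	\Xi(y)\geq\ell\geq\frac15\Big(I_K(y)-\frac32r^2t\Big)+\frac45\cdot\frac12r^2t=\frac{\Xi(y)}{5}.
	\qquad\qedhere
\end{align*}
\end{proof}

\begin{Eg}\label{Eg_l1}
Suppose that $d$ Brownian particles share one unit of drift, that is, $\sum_i|b^i|\leq1$.
Then $K$ is the $\ell_1$-ball, $r=1$ and $w(K)=\e[\max_i|G_i|]$.
For fixed $t$ and $d\to\infty$, Theorem \ref{main_4} gives
\begin{align*}
	\log\frac{\up_t^K(0)}{g_t(0)}\sim\log\frac{g_t(0)}{\lp_t^K(0)}\sim\frac\pi2\sqrt{2t\log d}.
\end{align*}
For the smallest Euclidean ball containing $K$ these quantities are asymptotic to $\frac\pi2\sqrt{td}$, and for the smallest cube they are proportional to $d$.
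\end{Eg}

\section{Unbounded drift and infinite dimension}\label{Sec_unb}

\subsection{Two--sided bound and continuity under linear growth}

Let $K=-K$ be a convex body, and consider the seminorm $\|x\|:=h_K(x)$.
We write $\|X\|^*_s:=\sup_{\tau\leq s}\|X_\tau\|$.

\begin{Ass}\label{Ass_1}
The process $X$ is given by \eqref{Ito}, and there are constants $\alpha\geq0$ and $\delta\in[0,1]$ such that
\begin{align*}
	b_s\in\Theta_sK,\qquad\Theta_s:=\alpha+\delta\|X\|_s^*,\qquad s\in[0,t].
\end{align*}
\end{Ass}

The restriction $\delta\leq1$ can always be met by dilating $K$.
When $K$ is a Euclidean ball, Assumption \ref{Ass_1} is the linear growth condition of \cite{TT}.

\begin{Thm}\label{main_5}
Suppose that Assumption \ref{Ass_1} holds.
Then $X_t$ has a continuous pdf $p_t=\rho\,g_t$.
There is a constant $C$, depending only on $t$ and on an upper bound for $w(K)$, such that for all $y,y'\in\real^d$ with $0<|y-y'|\leq1$,
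\begin{align}
	|\log\rho(y)|&\leq C\big(\alpha+\delta(1+\|y\|)\big)(1+\alpha+\|y\|),\label{unb_1}\\
	|\rho(y)-\rho(y')|&\leq e^{C(1+\alpha+\|y\|)^2}\,|y-y'|\log\frac{e}{|y-y'|}.\label{unb_2}
\end{align}
\end{Thm}

\begin{Rem}
Under the sub--linear growth condition of \cite{TT}, the constant $\delta$ can be taken arbitrarily small.
Then \eqref{unb_1} is a Gaussian two--sided bound in which both variances are arbitrarily close to $t$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main_5}]
Below, $C$ depends only on $t$ and on an upper bound for $w(K)$.
Note that $r:=r(K)\leq\sqrt{\pi/2}\,w(K)$ and $\|x\|\leq r|x|$.
Put $\theta:=\alpha+\delta(1+\|y\|)$.

We first assume that $b$ is bounded.
Take $\ve\in(0,t]$ and use the notation of \eqref{bridge}.
Under $\p^y$, the process $X_s$ has the law of $\frac{s}{t+\ve}(y-W'_{t+\ve})+W'_s$ for a Brownian motion $W'$.
Gaussian concentration and Doob's inequality give, for each $q\geq1$,
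\begin{align}\label{mom}
	\e^y[(\|X\|^*_t)^q]^{1/q}\leq C_q(1+\|y\|),\qquad
	\e^y[\|m_s\|^q]^{1/q}\leq\frac{C_q(1+\|y\|)}{\sqrt{t-s}}.
\end{align}

(Lower bound).
We have $|\langle b_s,m_s\rangle|\leq\Theta_t\|m_s\|$ and $|b_s|\leq r\Theta_t$.
So \eqref{Jensen} and \eqref{mom} give $\log\rho_\ve(y)\geq-C\theta(1+\alpha+\|y\|)$.

(Upper bound).
We claim that there is $a\in(1,2]$, with the same dependence as $C$, such that
\begin{align}\label{Lp}
	\log\e^y[Z_s^a]\leq C\theta(1+\alpha+\|y\|),\qquad s\in[0,t].
\end{align}
Put $\beta:=b\1_{[0,s]}$ and $\eta:=a(a-1)/2$.
Let $\p'$ be the measure obtained from $\widetilde\p$ by the Maruyama--Girsanov transformation under which $X$ has drift $a\beta$.
Then
\begin{align*}
	g_{t+\ve}(y)\,\e^y[Z_s^a]=\e_{\p'}[e^f],\qquad f:=\log g_\ve(y-X_t)+\eta\int_0^t|\beta_\tau|^2\rd\tau.
\end{align*}
Apply Lemma \ref{entropy} under $\p'$, and then Lemma \ref{square} with the constant martingale $R=y/(t+\ve)$.
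With the resulting $\q$, $B$, $u$, $N$, and with $v:=u-N$, we obtain
\begin{align}\label{Lp_1}
	\log\e^y[Z^a_s]\leq\e_\q\int_0^t\Big\{a\langle N_\tau,\beta_\tau\rangle+\eta|\beta_\tau|^2-\frac{|v_\tau|^2}{2}\Big\}\rd\tau.
\end{align}
Let $Y:=B+\int_0^\cdot N_\tau\rd\tau$.
The law of $(Y,N)$ under $\q$ is that of $(X,m)$ under $\p^y$, and $X=Y+\int_0^\cdot(a\beta_\tau+v_\tau)\rd\tau$.
Put
\begin{align*}
	\Theta^0:=\alpha+\delta\|Y\|_t^*,\qquad S:=\int_0^t\|N_\tau\|\rd\tau,\qquad H:=\Big(\int_0^t|v_\tau|^2\rd\tau\Big)^{1/2}.
\end{align*}
Since $\|\beta_\tau\|\leq r^2\Theta_\tau$, Gronwall's inequality gives $\Theta_t\leq C(\Theta^0+\delta H)$.
Hence the integral in \eqref{Lp_1} is at most
\begin{align*}
	C(\Theta^0+\delta H)S+C\eta\{(\Theta^0)^2+H^2\}-\frac{H^2}{2}.
\end{align*}
Choose $a$ so that $C\eta\leq1/4$, and maximize over $H$.
The result is at most $C\{\Theta^0S+\delta^2S^2+(\Theta^0)^2\}$, and \eqref{Lp} follows from \eqref{mom}.
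As $\rho_\ve(y)=\e^y[Z_t]$, we have proved \eqref{unb_1} for $\rho_\ve$.

(Continuity).
Since $\rho_\ve(y)=\e[\Lambda_t]$, It\^o's formula gives $\rho_\ve(y)=1+\int_0^t\varphi_s(y)\rd s$, where
\begin{align*}
	\varphi_s(y):=\e[\Lambda_s\langle m_s,b_s\rangle]=\e^y[Z_s\langle m_s,b_s\rangle].
\end{align*}
We have $\nabla_y\Lambda_s=-\Lambda_s(m_s-m_0)$.
So for a unit vector $n$,
\begin{align*}
	\langle n,\nabla\varphi_s(y)\rangle=\e^y\Big[Z_s\Big\{\frac{\langle n,b_s\rangle}{t+\ve-s}-\langle n,M^\ve_s\rangle\langle m_s,b_s\rangle\Big\}\Big].
\end{align*}
The variable $\langle n,M_s^\ve\rangle$ is centered Gaussian with variance at most $1/(t-s)$.
H\"older's inequality, \eqref{mom} and \eqref{Lp} give
\begin{align*}
	\sqrt{t-s}\,|\varphi_s(y)|+(t-s)|\nabla\varphi_s(y)|\leq e^{C(1+\alpha+\|y\|)^2}.
\end{align*}
Let $h:=|y-y'|\leq1$.
On the segment from $y$ to $y'$ the seminorm is at most $\|y\|+r$.
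Moreover $\int_0^t\min\{2\tau^{-1/2},h/\tau\}\rd\tau\leq Ch\log(e/h)$.
This proves \eqref{unb_2} for $\rho_\ve$.
Letting $\ve\to0$ settles the case of bounded $b$.

In general, set the drift equal to $0$ after the first time that $\|X\|$ reaches $j$.
The resulting process $X^j$ has bounded drift and satisfies Assumption \ref{Ass_1} with the same constants.
Since $\p(X^j\neq X)\to0$, the pdfs of $X^j_t$ converge in $L^1$ to a pdf of $X_t$.
By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, so \eqref{unb_1} and \eqref{unb_2} pass to the limit.
\end{proof}

\subsection{Application to infinite--dimensional SDEs}

Now let $K=-K$ be a non--empty bounded closed convex subset of $\ell^2$.
We define $K$-processes by \eqref{Ito}, where $W$ is a sequence of independent Brownian motions.
Let $\gamma$ be the law of $W_t$ on $\real^{\mathbb N}$, and let $\pi_n$ be the projection onto the first $n$ coordinates.
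By the Maruyama--Girsanov theorem, the law of $X_t$ has a density $\rho$ with respect to $\gamma$.
Put $r(K):=\sup_{k\in K}|k|$ and $w(K):=\e[\sup_{k\in K_0}\sum_ik_iG_i]$, where $K_0$ is a countable dense subset of $K$ and the $G_i$ are independent standard Gaussian variables.
The set $K$ is a GB-set in the sense of Dudley \cite{Du} if and only if $w(K)<\infty$.

\begin{Cor}
There is a $\gamma$-a.e.\ finite measurable function which dominates, almost everywhere, the density $\rho$ of each $K$-process if and only if $w(K)<\infty$.
In that case
\begin{align*}
	|\log\rho(y)|\leq\sup_nh_K(\pi_ny)+\frac\pi2\sqrt t\,w(K)+\frac t2r(K)^2<\infty,\qquad\gamma\text{-a.e. }y.
\end{align*}
\end{Cor}

\begin{proof}
Suppose that $w(K)<\infty$.
The process $\pi_nX$ is a $\pi_nK$-process, and $w(\pi_nK)\leq w(K)$ by Jensen's inequality.
So \eqref{intro_2} gives the stated bound for the conditional expectation of $\rho$ given the first $n$ coordinates.
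The bound for $\rho$ follows by martingale convergence.
The sequence $h_K(\pi_ny)$ is a non--negative submartingale under $\gamma$ with means at most $\sqrt t\,w(K)$, so it is almost surely bounded.

Conversely, a constant drift $k\in K_0$ gives $\log\rho(y)=\sum_ik_iy_i-t|k|^2/2$.
If a finite dominating function exists, then $\sup_{k\in K_0}\sum_ik_iy_i<\infty$ almost everywhere.
Fernique's theorem (see \cite[Section 2.8]{Bog}) then gives $w(K)<\infty$.
\end{proof}

\section{Appendix}
\subsection{An integral inequality}

\begin{Lem}\label{app}
Let $D:[0,\infty)\to[0,\infty)$ be continuous and non--decreasing, with $D(0)=0$.
Then for every $t>0$,
\begin{align*}
	\int_0^\infty\frac{t^2D(\tau)}{\tau(t+\tau)^2}\rd\tau\geq\int_0^{t/e}D(\tau)\frac{\rd\tau}{\tau}.
\end{align*}
\end{Lem}

\begin{proof}
Write $D(\tau)=\int_0^\infty\1_{\{a<\tau\}}\rd D(a)$.
By Fubini's theorem it suffices to treat $\1_{(a,\infty)}$ in place of $D$, for $a>0$.
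The left hand side is then $\log(1+t/a)-t/(t+a)$.
This number is non--negative and at least $\log(t/a)-1$, while the right hand side equals $\max\{0,\log(t/a)-1\}$.
\end{proof}

\end{document}
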